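# ON TWO BRAIDINGS AND FOUR-DIMENSIONAL 2-HANDLEBODIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobtcheva and Piergallini proved that the category $\mathcal{C}hb^{3+1}$ of 4-dimensional 2-handlebodies up to 2-deformations is equivalent to the braided category $\mathcal H^r$ freely generated by a unimodular ribbon Hopf algebra. We give a short proof of this theorem. The modules over the algebra carry two braidings. Choosing between them according to the order in which a crossing is traversed, we show that one can adjoin to $\mathcal H^r$ a faithful module which generates a ribbon category. The inverse equivalence is then read off from the Reshetikhin–Turaev functor. We also find that one of the axioms of $\mathcal H^r$ is redundant, and we recover the algebraic presentation of 3-dimensional cobordisms.

## Contents

Introduction

1. Preliminaries
2. The adjoint action
3. A faithful module
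4. Equivalence between $\mathcal H^r$ and $\mathcal K$

References

## Introduction

This paper is concerned with two problems in low-dimensional topology.

**Problem 1.** *Give a finite presentation, as a braided category generated by a Hopf algebra, of the category of 2-framed 3-dimensional cobordisms between connected surfaces with one boundary circle.*

**Problem 2.** *Do the same for the category $\mathcal{C}hb^{3+1}$ of connected oriented relative 4-dimensional 2-handlebodies up to 2-deformations.*

Problem 1 is due to Kerler [Ke03], who built on work of Crane and Yetter [CY]. Bobtcheva and Piergallini [BP] reduced it to Problem 2. They solved the latter by proving that a functor $\Phi:\mathcal H^r\to\mathcal K$ is an equivalence, where $\mathcal K$ is the category of Kirby tangles describing $\mathcal{C}hb^{3+1}$. Their argument passes through branched coverings and groupoid Hopf algebras.

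A direct proof was later given by Beliakova, Bobtcheva, De Renzi and Piergallini [BBDP], and it is the closest earlier work. They assign a morphism to a Kirby diagram after choosing bands and a bi-ascending state of the diagram. The main body of their proof establishes independence of these choices, by means of recursively defined families of natural transformations.

Here the morphism attached to a tangle is characterized by an equation, and no two states of a diagram are ever compared. The scheme is as follows.

In Chapter 2 we show that all morphisms of $\mathcal H^r$ are linear for the adjoint action of the generating algebra $H$. In Chapter 3 we adjoin a module $U$ on which twists and double braidings are given by the ribbon element. We prove that its action $j_U:H\to U\otimes U^*$ is faithful (Proposition 3.2.1). This is the key step, and it rests on two braidings of the module category and on the transitivity of a linear order.

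In Chapter 4 we color a tangle $T$ with $n$ arcs and no closed curves by $U$, and define $J(T)$ by the equation
$$R(T)=j_U^{\otimes n}\,J(T),$$
where $R$ is the Reshetikhin–Turaev functor. Isotopy invariance of $J$ is then automatic. Each handle move reduces to one axiom on the integrals, and the equivalence follows (Theorem 4.3.1).

Some comments on scope and sources are in order.

*a)* We prove the presentation theorem for $\mathcal{C}hb^{3+1}$ and its consequence for cobordisms. These are the case $n=1$ of [BP, Theorems 4.7.5 and 5.5.4], and the former is [BBDP, Theorem A]. We do not reprove the results of [BP] on branched coverings, nor its versions with several 0-handles. Like both earlier proofs, we use the standard description of handlebodies by Kirby tangles. No algebraic or invariance lemma of [BP] or [BBDP] is used.

*b)* The linearity statement of Chapter 2 is known from [BP] and [BBDP], and is reproved here. The underlying notion of braided cocommutativity is Majid's [Ma]. Our derivation adapts an argument of Schauenburg [Sc]. It shows that axiom (r9) of [BP] follows from the other axioms, a fact for which we know no earlier reference.

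*c)* The first of our braidings is modeled on that of the Drinfeld center. Ascending diagrams are a classical device, also used in [BP] and [BBDP], and [BBDP] consider two ribbon structures on a subcategory of $\mathcal H^r$. What we believe to be new is their use to construct the faithful module $U$.

*d)* Once $U$ is available, Chapter 4 follows the construction of invariants from an end or coend [Ly, KL, BD]. The operations on arcs, the generation lemma and the change of bands by the adjoint action come from Habiro's theory of bottom tangles [Ha]. For the use of pure braids, compare [BV].

## 1. Preliminaries

This chapter fixes the notation and defines the two categories to be compared. Monoidal categories are strict, $\mathbf 1$ is the unit object, and $1$ stands for any identity morphism. Diagrams are read upwards. In the braiding $\gamma_{X,Y}:X\otimes Y\to Y\otimes X$ the strand $X$ passes over $Y$.

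### 1.1. Hopf algebras and modules

Let $(H,m,\eta,\Delta,\varepsilon,S)$ be a Hopf algebra with invertible antipode in a braided category, and put $\gamma=\gamma_{H,H}$. Each $H^{\otimes k}$ is an algebra. For morphisms $p,q$ with target $H^{\otimes k}$, we denote by $p\cdot q$ the composite of $p\otimes q$ with the product. For $k=2$ this is
$$p\cdot q=(m\otimes m)(1\otimes\gamma\otimes1)(p\otimes q).$$
We write $p*q$ for the same expression with $\gamma^{-1}$ in place of $\gamma$. We also put $i_1=1\otimes\eta$ and $i_2=\eta\otimes1$.

We need the following standard facts [Ma, Chapter 9].

**(F1)** One has $Sm=m\gamma(S\otimes S)$, $\Delta S=\gamma(S\otimes S)\Delta$, $S\eta=\eta$ and $\varepsilon S=\varepsilon$.

**(F2)** The coproduct $\Delta^{op}=\gamma^{-1}\Delta$ has antipode $S^{-1}$ and satisfies $\Delta^{op}m=\Delta^{op}*\Delta^{op}$. The morphisms $(m\otimes1)(1\otimes\Delta)$ and $(1\otimes m)(\Delta\otimes1)$ are invertible, and so are their analogues for $\Delta^{op}$.

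**(F3)** Left modules $(M,\rho_M)$ form a monoidal category, with $\rho_{\mathbf 1}=\varepsilon$ and
$$\rho_{M\otimes N}=(\rho_M\otimes\rho_N)(1\otimes\gamma_{H,M}\otimes1)(\Delta\otimes1\otimes1).$$
Its morphisms are called *linear*. A dual $M^*$ of a module has a unique module structure making $\mathrm{ev}:M^*\otimes M\to\mathbf 1$ and $\mathrm{coev}:\mathbf 1\to M\otimes M^*$ linear. An element $z:\mathbf 1\to H$ acts on $M^*$ as the transpose of the action of $Sz$ on $M$.

**(F4)** Let $V=(H,m)$ be the regular module and $A=(H,\mathrm{ad})$ the adjoint module, where
$$\mathrm{ad}=m(m\otimes S)(1\otimes\gamma)(\Delta\otimes1).$$
For every module $M$, the action $\rho_M:A\otimes M\to M$ is linear.

### 1.2. The category $\mathcal H^r$

**Definition 1.2.1** ([BP]). A *ribbon Hopf algebra* is a Hopf algebra as above, together with morphisms $l:H\to\mathbf 1$, $L:\mathbf 1\to H$ and an invertible $v:H\to H$, subject to the axioms below. Put
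$$\sigma=(v^{-1}\otimes v^{-1}S)\Delta v\eta,\qquad \mu=(m\otimes m)(1\otimes\sigma\otimes1),$$
$$\kappa_l=(1\otimes m)(\sigma\otimes1),\qquad\kappa_r=(m\otimes1)(1\otimes\sigma).$$
The axioms, with the labels of [BP], are:
$$(1\otimes l)\Delta=\eta l,\quad m(L\otimes1)=L\varepsilon,\quad lL=1,\quad SL=L,\quad lS=l,\tag{i1–5}$$
$$Sv=vS,\qquad\varepsilon v=\varepsilon,\qquad m(v\otimes1)=vm,\tag{r3–5}$$
$$(\Delta\otimes1)\sigma=(1\otimes1\otimes m)(1\otimes\sigma\otimes1)\sigma,\tag{r7}$$
$$\Delta v^{-1}=\mu(v^{-1}\otimes v^{-1})\gamma^{-1}\Delta,\tag{r8}$$
$$(m\otimes m)(S\otimes\mu\gamma^{-1}\mu\otimes S)(\kappa_l\otimes\kappa_r)=\gamma.\tag{r9}$$
The category $\mathcal H^r$ is the braided category freely generated by a ribbon Hopf algebra. The morphisms $\gamma^{\pm1},m,\eta,\Delta,\varepsilon,S^{\pm1},v^{\pm1},l,L$ are called *elementary*.

### 1.3. The category $\mathcal K$

A *Kirby tangle* from $a$ to $b$ lies in a cube. It consists of disjoint disks with dotted boundary, and of a framed tangle which misses the dotted circles. The framed tangle has closed curves, $a$ arcs joining consecutive pairs of points on the bottom, and $b$ *outgoing* arcs joining consecutive pairs of points on the top. During an *isotopy*, curves may cross the interiors of the disks, but not the dotted circles.

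The category $\mathcal K$ has the natural numbers as objects. Its morphisms are Kirby tangles modulo isotopy and two moves:

- *sliding* an arc or a closed curve over another closed curve;
- *canceling*, or creating, a disk $D$ and a closed curve which meets $D$ exactly once, provided that no other curve meets $D$.

Composition is stacking and the product is juxtaposition. The identity of the object $1$ consists of a bottom arc and a top arc, each passing once through a common disk. The braiding is obtained from the identity of $2$ by crossing the first pair of top ends over the second.

Disks represent 1-handles and framed curves represent 2-handles. By this standard dictionary of Kirby calculus, $\mathcal K$ is equivalent to $\mathcal{C}hb^{3+1}$ (see [GS, Chapter 5], and [Ke99, BP] for the relative setting).

## 2. The adjoint action

In this chapter we derive the algebraic consequences of the axioms. Sections 2.1 and 2.2 apply to a ribbon Hopf algebra in any braided category, and **they do not use (r9)**.

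### 2.1. The copairing

Put $u=v\eta$ and $w=(v^{-1}\otimes v^{-1})\Delta u$. In the algebra $H^{\otimes3}$, put $\sigma_{12}=\sigma\otimes\eta$, $\sigma_{23}=\eta\otimes\sigma$ and $\sigma_{13}=(1\otimes\eta\otimes1)\sigma$.

**Lemma 2.1.1.**

(a) *The element $u$ is central and invertible, $v$ is multiplication by $u$, and $m(1\otimes L)=L\varepsilon$.*

(b) *The elements $w$ and $\sigma$ are mutually inverse in $H\otimes H$. Moreover $(\varepsilon\otimes1)\sigma=\eta=(1\otimes\varepsilon)\sigma$, and*
$$(\Delta\otimes1)\sigma=\sigma_{23}\cdot\sigma_{13},\qquad(1\otimes\Delta)\sigma=\sigma_{13}\cdot\sigma_{12},\tag{1}$$
$$\sigma\cdot\Delta=\mu\Delta^{op},\qquad\gamma(S\otimes1)\sigma=w.\tag{2}$$

(c) *The morphism $\mu$ is invertible, with $\mu^{-1}=(m\otimes m)(1\otimes(S\otimes1)\sigma\otimes1)$.*

(d) *The object $H$ is self-dual, with $\mathrm{coev}=\Delta L$ and $\mathrm{ev}=lm(1\otimes S)$.*

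*Proof.* Let $T_k$ be $S^{\otimes k}$ followed by the positive half-twist braid. For $f:H^{\otimes a}\to H^{\otimes b}$ put $f^\dagger=T_bfT_a^{-1}$. This operation preserves composites and reverses tensor products. By (F1) and the axioms, it fixes $m,\eta,\Delta,\varepsilon,S,v,l,L$. Applying it to (r5) and (i2) gives $m(1\otimes v)=vm$ and $m(1\otimes L)=L\varepsilon$, whence (a).

Composing (r8) with $\eta$ gives $\sigma=(v\otimes v)\Delta u^{-1}$. This shows that $\sigma$ is inverse to $w$, gives the counit identities, and turns (r8) into the first equation of (2). It also shows that $\sigma^\dagger=\sigma$, and similarly $w^\dagger=w$. Now (1) consists of (r7) and its image under $\dagger$. By definition $\sigma=(1\otimes S)w$, so $\gamma(S\otimes1)\sigma=w^\dagger=w$. This proves (b).

In either composite of the two morphisms in (c), the two copies of $\sigma$ are nested. They merge by (r7) and then cancel by the antipode axiom.

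For (d), the antipode axiom gives $i_1=(\Delta\cdot i_2S)\Delta$, and (i2) gives $\Delta L\cdot\Delta=\Delta L\,\varepsilon$. Hence $\Delta L\cdot i_1=\Delta L\cdot i_2S$. Applying $1\otimes l$ and using (i1) and (i3), we get $(1\otimes\mathrm{ev})(\mathrm{coev}\otimes1)=1$. Applying $\dagger$, we get $(\mathrm{ev}^\dagger\otimes1)(1\otimes\mathrm{coev})=1$. Finally,
$$\mathrm{ev}=(\mathrm{ev}^\dagger\otimes\mathrm{ev})(1\otimes\mathrm{coev}\otimes1)=\mathrm{ev}^\dagger.\qquad\square$$

### 2.2. Compatible modules

Let $t_M$ be the action of $u$ on a module $M$. It is a natural linear automorphism. The algebra $H\otimes H$ acts on $M\otimes N$ through $(\rho_M\otimes\rho_N)(1\otimes\gamma_{H,M}\otimes1)$, and similarly for three factors. Denote by $w_{M,N}$ and $\sigma_{M,N}$ the actions of $w$ and $\sigma$. Then
$$w_{M,N}=\sigma_{M,N}^{-1}=t_{M\otimes N}(t_M^{-1}\otimes t_N^{-1}).\tag{3}$$
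Put $e_{M,N}=\gamma_{M,N}\sigma_{M,N}$. This is natural with respect to linear morphisms.

**Definition 2.2.1.** The pair $(M,N)$ is *compatible* if $w_{M,N}=\gamma_{N,M}\gamma_{M,N}$, or equivalently if $e_{M,N}=\gamma_{N,M}^{-1}$.

**Lemma 2.2.2.** *Let $M,N,P$ be modules.*

(a) *One has $e_{M,N\otimes P}=(1\otimes e_{M,P})(e_{M,N}\otimes1)$.*

(b) *If $\gamma_{N,M}$ is linear, then $e_{M\otimes N,P}=(e_{M,P}\otimes1)(1\otimes e_{N,P})$.*

*Proof.* The element $\sigma_{13}$ acts on $M\otimes N\otimes P$ as $(\gamma_{M,N}^{-1}\otimes1)(1\otimes\sigma_{M,P})(\gamma_{M,N}\otimes1)$. So (a) is the second equation of (1).

For (b), apply the first equation of (1) to $N\otimes M\otimes P$, and conjugate by the linear morphism $\gamma_{N,M}\otimes1$. This gives
$$\sigma_{M\otimes N,P}=(\gamma_{N,M}\otimes1)(1\otimes\sigma_{M,P})(\gamma_{N,M}^{-1}\otimes1)(1\otimes\sigma_{N,P}).$$
By naturality of $\gamma_{N,M\otimes P}$, the first three factors equal $(1\otimes\gamma_{N,P}^{-1})(\sigma_{M,P}\otimes1)(1\otimes\gamma_{N,P})$. Now compose with $\gamma_{M\otimes N,P}$. $\square$

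For a module $M$, put
$$a_M=(\rho_M\otimes1)(1\otimes\gamma_{H,M})(\Delta\otimes1),\qquad b_M=(1\otimes\rho_M)(\Delta\otimes1).$$
Thus $\rho_{M\otimes N}=(1\otimes\rho_N)(a_M\otimes1)$.

**Lemma 2.2.3.**

(a) *One has $\sigma_{A,V}=\mu^{-1}(\sigma\cdot1_{H\otimes H})$, and hence $w_{A,V}=w\cdot\mu$.*

(b) *One has $e_{A,M}b_M=a_M$ for every module $M$.*

(c) *If $(A,M)$ is compatible, then $\gamma_{M,N}$ is linear for every module $N$.*

*Proof.* Denote two copies of $\sigma$ by $\sigma'\otimes\sigma''$ and $\tau'\otimes\tau''$. By (r7), $\sigma_{A,V}$ sends $x\otimes y$ to $\sigma'xS(\tau')\otimes\tau''\sigma''y$, where $\tau'$, $\tau''$ and $\sigma''$ pass over $x$. Since the second copy passes over $x$ as a whole, we may insert it directly between the two factors. This gives (a), by Lemma 2.1.1(c).

By (a) and (2), $\sigma_{A,V}\Delta=\Delta^{op}$. Hence $\sigma_{A,M}b_M=(1\otimes\rho_M)(\Delta^{op}\otimes1)$. Composing with $\gamma_{H,M}$ gives (b).

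If $(A,M)$ is compatible, (b) reads $\gamma_{M,H}a_M=b_M$. Therefore
$$\gamma_{M,N}\rho_{M\otimes N}=(\rho_N\otimes1)(1\otimes\gamma_{M,N})(b_M\otimes1)=\rho_{N\otimes M}(1\otimes\gamma_{M,N}).\qquad\square$$

**Proposition 2.2.4.** *The pair $(A,A)$ is compatible, and (r9) follows from the other axioms.*

*Proof.* We first claim that
$$\mu(1_{H\otimes H}*1_{H\otimes H})=\mu\cdot w\cdot\mu$$
as morphisms $H^{\otimes4}\to H\otimes H$. By (F2) and (2), both sides become $\sigma\cdot\Delta m$ when composed with $\Delta^{op}\otimes\Delta^{op}$. Both sides commute with left multiplication in the first factor, and with right multiplication in the last factor. So they agree after composition with
$$(m\otimes1)(1\otimes\Delta^{op})\otimes(1\otimes m)(\Delta^{op}\otimes1).$$
This morphism is invertible by (F2), which proves the claim.

Now compose the claimed identity with $i_2\otimes i_1$. Since $i_2*i_1=\gamma^{-1}$, $\mu i_2=\sigma\cdot i_2$ and $\mu i_1=i_1\cdot\sigma$, we obtain
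$$\mu\gamma^{-1}=\sigma\cdot i_2\cdot w\cdot i_1\cdot\sigma.\tag{4}$$

Put $\delta=w_{A,V}i_1=w\cdot i_1\cdot\sigma$, so that $w_{A,M}=(1\otimes\rho_M)(\delta\otimes1)$ for every $M$. Inverting the second equation of (1) gives $(1\otimes\Delta)w=w_{12}\cdot w_{13}$. Hence $(1\otimes\Delta)\delta=(\delta\otimes1)\delta$, and also $(1\otimes\varepsilon)\delta=1$.

Multiplying (4) on the left by $w$ gives $w_{A,V}\gamma^{-1}=i_2\cdot\delta$. Call this morphism $G$. Its two expressions are
$$G=(1\otimes m)(\delta\otimes1)\gamma^{-1}=(1\otimes m)(\gamma\otimes1)(1\otimes\delta).$$
Using first one and then the other, we find
$$\begin{aligned}
w_{A,A}\gamma^{-1}&=(1\otimes m)(1\otimes m\otimes S)(\delta\otimes\gamma)(\delta\otimes1)\gamma^{-1}\\
&=(1\otimes m)(G\otimes S)(1\otimes\delta)\\
&=(1\otimes m)(\gamma\otimes m(1\otimes S)\Delta)(1\otimes\delta)=\gamma.
\end{aligned}$$
So $(A,A)$ is compatible.

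Finally, Lemma 2.1.1(c) and the second equation of (2) give $\gamma\mu^{-1}=i_2\cdot w\cdot i_1$. Thus (4) becomes
$$\mu\gamma^{-1}\mu=\sigma\cdot\gamma\cdot\sigma=(m\otimes m)(1\otimes\gamma\otimes1)(\kappa_l\otimes\kappa_r).$$
Substitute this in the left side of (r9). By (1), $\kappa_l$ is a left coaction and $\kappa_r$ is a right coaction. The antipode axiom therefore cancels both pairs of coactions and leaves $\gamma$. $\square$

**Proposition 2.2.5.** *Let $M$ be a module such that $(A,M)$ and $(M,M)$ are compatible. Let $Y,Z$ be tensor products of copies of $M$ and, if it exists, of $M^*$. Then $(Y,Z)$ is compatible and $\gamma_{Y,Z}$ is linear.*

*Proof.* For a fixed module $X$, both $e_{X,N}$ and $\gamma_{N,X}^{-1}$ are natural and multiplicative in $N$, by Lemma 2.2.2(a). Naturality with respect to $\mathrm{ev}$ determines their values at $N^*$ from those at $N$. So the modules $N$ with $(X,N)$ compatible are closed under products and duals.

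In particular, $(A,Y)$ and $(M,Y)$ are compatible. By Lemma 2.2.3(c), $\gamma_{Y,Z}$ and $\gamma_{Y,M}$ are linear. By (3) it follows that $w_{Y,M}=\gamma_{Y,M}^{-1}w_{M,Y}\gamma_{Y,M}$, so $(Y,M)$ is compatible. Now apply the first paragraph with $X=Y$. $\square$

### 2.3. Linearity of the morphisms of $\mathcal H^r$

**Proposition 2.3.1.** *Every morphism $H^{\otimes a}\to H^{\otimes b}$ of $\mathcal H^r$ is linear as a morphism $A^{\otimes a}\to A^{\otimes b}$.*

*Proof.* It suffices to consider elementary morphisms. By Proposition 2.2.4 and Lemma 2.2.3(c), $\gamma_{A,N}$ is linear for every $N$. In particular $\gamma^{\pm1}$ is linear.

Together with (F4), this shows that the product of $H^{\otimes b}$ is a linear morphism $A^{\otimes b}\otimes V^{\otimes b}\to V^{\otimes b}$. Its mate $A^{\otimes b}\to V^{\otimes b}\otimes(V^{\otimes b})^*$ exists by Lemma 2.1.1(d) and is linear. It is a split monomorphism in $\mathcal H^r$, as one sees by evaluating on the unit.

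Consequently $f:A^{\otimes a}\to A^{\otimes b}$ is linear as soon as $f\cdot1:A^{\otimes a}\otimes V^{\otimes b}\to V^{\otimes b}$ is. For $f=m,\ \eta,\ \Delta,\ \varepsilon,\ u^{\pm1},\ L$, the latter morphism is respectively
$$\rho_V(1\otimes\rho_V),\quad1_V,\quad\rho_{V\otimes V},\quad\rho_{\mathbf 1},\quad t_V^{\pm1},\quad L\varepsilon.$$
All of these are linear. Hence $v^{\pm1}=m(u^{\pm1}\otimes1)$ is linear too.

The inverse $(m\otimes1)(1\otimes S\otimes1)(1\otimes\Delta)$ of $(m\otimes1)(1\otimes\Delta)$ is linear. Composing it with $\eta\otimes1$ and $1\otimes\varepsilon$, we see that $S^{\pm1}$ is linear.

Finally, $\Delta L$ is linear, so its mate $A^*\to A$ is linear. This mate is invertible by Lemma 2.1.1(d). Therefore $\mathrm{ev}$ is linear, and so is $l=\mathrm{ev}(1\otimes\eta)$. $\square$

## 3. A faithful module

We now enlarge $\mathcal H^r$ by a module which can be used to color a single strand of a tangle. We show that this module loses no information. Let $\mathcal M$ be the category of $H$-modules in $\mathcal H^r$.

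### 3.1. The braidings $\beta^+$ and $\beta^-$

**Proposition 3.1.1.** *The category $\mathcal M$ has two braidings $\beta^+$ and $\beta^-$ such that, for all modules $M,N$:*

(a) $\beta^+_{N,M}\beta^-_{M,N}=\beta^-_{N,M}\beta^+_{M,N}=w_{M,N}$;

(b) $\beta^+_{A,M}=\beta^-_{A,M}=\gamma_{H,M}$ *and* $\beta^+_{M,A}=\beta^-_{M,A}$.

*Proof.* The object underlying $M$ is some $H^{\otimes k}$. Denote by $|M|$ the module $A^{\otimes k}$, and put $\tilde e_{M,N}=e_{|M|,N}$.

By Proposition 2.3.1, $\tilde e_{M,N}$ is natural in $M$ for all morphisms of $\mathcal H^r$. It is natural in $N$ for linear morphisms. It satisfies both hexagon identities by Lemma 2.2.2. Moreover $\tilde e_{M,A}=\gamma_{H,M}^{-1}$, by Proposition 2.2.5 applied to $A$.

Naturality with respect to $\rho_M$ and to $\rho_N:A\otimes N\to N$ therefore gives
$$\tilde e_{M,N}(\rho_M\otimes1)=(1\otimes\rho_M)(e_{A,N}\otimes1)(1\otimes\tilde e_{M,N}),$$
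$$\tilde e_{M,N}(1\otimes\rho_N)(\gamma_{H,M}\otimes1)=(\rho_N\otimes1)(1\otimes\tilde e_{M,N}).$$
Combining these with Lemma 2.2.3(b), we get
$$\tilde e_{M,N}\rho_{M\otimes N}=(1\otimes\rho_M)(e_{A,N}b_N\otimes1)(1\otimes\tilde e_{M,N})=\rho_{N\otimes M}(1\otimes\tilde e_{M,N}).$$
So $\tilde e$ is linear, and it is a braiding of $\mathcal M$. Let $\beta^+_{M,N}=\tilde e_{N,M}^{\,-1}$ be the reverse braiding. Then
$$\beta^+_{A,M}=\gamma_{H,M},\qquad\beta^+_{M,A}\beta^+_{A,M}=w_{A,M}.\tag{5}$$

We now apply Lemma 2.2.2 a second time, inside the braided category $(\mathcal M,\beta^+)$. By Proposition 2.3.1 and (5), $A$ is a ribbon Hopf algebra in this category. By (F4), every object $M$ is an $A$-module through $\rho_M$. By (5), the tensor products of these modules and the operators $\sigma_{M,N}$ are the same as before.

All morphisms of $\mathcal M$ are linear, including $\beta^+$. So both parts of Lemma 2.2.2 apply, and $\beta^+_{M,N}\sigma_{M,N}$ is a braiding of $\mathcal M$. Let $\beta^-$ be its reverse.

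Then $\beta^-_{N,M}\beta^+_{M,N}=w_{M,N}$. The other equation in (a) follows by conjugation, using (3). Comparing (a) with (5) gives (b). $\square$

### 3.2. The category $\mathcal H^r[U]$

Let $\mathcal H^r[U]$ be the monoidal category with generating objects $H,U,U^*$ and the following generating morphisms:

- the elementary morphisms of $\mathcal H^r$;
- morphisms $\rho_U:H\otimes U\to U$, $\mathrm{ev}_U:U^*\otimes U\to\mathbf 1$ and $\mathrm{coev}_U:\mathbf 1\to U\otimes U^*$;
- crossings $\gamma_{X,Y}^{\pm1}$ for all generating objects $X,Y$.

The relations are as follows.

**(E1)** The axioms for $H$, the module axioms for $U$, and the zigzag identities for $U,U^*$ hold.

**(E2)** The crossings $\gamma_{X,Y}^{\pm1}$ are mutually inverse and satisfy the braid relation. Every other generator slides over and under every generating object.

**(E3)** The pairs $(A,U)$ and $(U,U)$ are compatible.

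By (E2) this category is braided, and it receives a braided functor from $\mathcal H^r$. For a module $Y$ with a dual, put
$$j_Y=(\rho_Y\otimes1)(1\otimes\mathrm{coev}_Y):A\to Y\otimes Y^*.$$
This morphism is linear by (F4).

**Proposition 3.2.1.** *Let $f,g:\mathbf 1\to H^{\otimes n}$ be morphisms of $\mathcal H^r$. If $j_U^{\otimes n}f=j_U^{\otimes n}g$ in $\mathcal H^r[U]$, then $f=g$ in $\mathcal H^r$.*

*Proof.* Consider planar diagrams in the generators, from $\mathbf 1$ to $(U\otimes U^*)^{\otimes n}$. The edges labeled $U$ or $U^*$, continued through the boxes $\rho_U$, form oriented curves. Call a diagram *admissible* if these curves consist of exactly $n$ arcs, each joining a consecutive pair of top points. Every relation preserves admissibility.

Order the points of the arcs linearly, first by the position of the arc from left to right, and then along its orientation. Give a crossing between two pieces of these arcs the sign $+$ if the overpass precedes the underpass, and the sign $-$ otherwise. Give a crossing that involves an $H$-edge either sign.

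Evaluate an admissible diagram in $\mathcal M$ as follows. Replace $H,U,U^*$ by $A,V,V^*$, and replace $\rho_U,\mathrm{ev}_U,\mathrm{coev}_U$ by $\rho_V,\mathrm{ev}_V,\mathrm{coev}_V$. Replace a crossing $\gamma^{\pm1}$ of sign $s$ by $(\beta^s)^{\pm1}$. By Proposition 3.1.1(b), the signs chosen at $H$-edges do not matter.

We check that the value is unchanged when a relation is applied inside a box. The subarcs in the box are linearly ordered, in the same way before and after the move. The signs outside the box do not change.

*Relations (E1)* hold for $A$ and $V$.

*Inverse crossings.* The two crossings have the same overpassing strand, so they have the same sign.

*Sliding a generator other than a crossing.* The generator contains at most one subarc. So all crossings in the relation can be given the same sign $s$, and the relation is naturality of $\beta^s$.

*The braid relation.* Number the strands $1,2,3$ from the uppermost to the lowermost, and let $s_{12},s_{13},s_{23}$ be the signs. We may assume that $s_{13}=s_{12}$ or $s_{13}=s_{23}$. Indeed, for three subarcs, $s_{12}=s_{23}$ forces $s_{13}$ to equal both, by transitivity. If one strand is an $H$-edge, we are free to choose the signs of its two crossings. When $s_{13}=s_{12}$, the relation is naturality of $\beta^{s_{13}}$ for strand 1 passing over the linear morphism $\beta^{s_{23}}$. When $s_{13}=s_{23}$, it is naturality for strand 3 passing under $\beta^{s_{12}}$.

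*Relations (E3).* In $\gamma_{U,U}^2$ each strand passes over the other once, so the two signs are opposite. In $\gamma_{U,H}\gamma_{H,U}$ we may choose them to be opposite. Both relations then hold by Proposition 3.1.1(a).

Hence the value depends only on the morphism that the diagram represents. The obvious diagram of $j_U^{\otimes n}f$ is admissible and has value $j_V^{\otimes n}f$, and likewise for $g$. Since $j_V$ has the left inverse $(1\otimes\mathrm{ev}_V)(1\otimes1\otimes\eta)$ in $\mathcal H^r$, we conclude that $f=g$. $\square$

### 3.3. The functor $R$

Let $\mathcal D$ be the category whose objects are words in $U,U^*$ and whose morphisms are the linear morphisms of $\mathcal H^r[U]$ between them.

By (E3), Proposition 2.2.5 and (3), $\gamma$ is a braiding of $\mathcal D$ and $t$ is a twist for it. Since $\mathcal D$ is braided, $U$ is also a dual of $U^*$, so every object has a dual. Since $Su=u$, (F3) gives $t_{Y^*}=(t_Y)^*$. Thus $\mathcal D$ is a ribbon category.

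We recall the Reshetikhin–Turaev theorem [Tu, Theorem I.2.5]. For any ribbon category, there is a monoidal functor on isotopy classes of ribbon graphs colored by it. This functor sends crossings, twists, cups and caps to the braiding, twist and duality morphisms, and it sends each coupon to its color.

Let $R$ be this functor for $\mathcal D$, with every strand colored by $U$. For a word $Y$, let $Y^*$ be the reversed word with $U$ and $U^*$ interchanged. Let $\mathrm{coev}_Y$ and $\mathrm{ev}_Y$ be the values of $R$ on the corresponding parallel cups and caps.

We extend $R$ to oriented framed tangles with dotted disks. Replace each disk by a coupon colored by the action $P_Y$ of $L$ on $Y$, where $Y$ is the word formed by the strands passing through the disk.

**Lemma 3.3.1.** *The extension of $R$ is well defined and invariant under isotopy.*

*Proof.* The family $P_Y$ is linear, since $L$ is a two-sided integral. It is natural, and $P_{Y^*}=(P_Y)^*$ because $SL=L$.

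To turn a disk into a coupon, one arranges its intersection points on a segment and chooses a side of the disk. A different arrangement conjugates the coupon by a framed braid, which is harmless by naturality. The other side rotates the coupon by half a turn, which is harmless by self-duality.

A generic isotopy changes the intersections with a disk only by pushing a cup or a cap through it. This is again covered by naturality. $\square$

**Lemma 3.3.2.** *For all words $Y,Z$ one has $j_{\mathbf 1}=\varepsilon$ and*
$$j_Y\eta=\mathrm{coev}_Y,\qquad j_Ym=(1\otimes\mathrm{ev}_Y\otimes1)(j_Y\otimes j_Y),$$
$$j_YL=(P_Y\otimes1)\mathrm{coev}_Y,\qquad j_Yv=(t_Y\otimes1)j_Y,$$
$$(j_Y\otimes j_Z)\Delta=(1_Y\otimes\gamma_{Z\otimes Z^*,Y^*})j_{Y\otimes Z},\qquad j_YS=(t_Y\otimes1)\gamma_{Y^*,Y}\,j_{Y^*}.$$

*Proof.* All but the last equation restate the module axioms and the definitions of $P_Y$, $t_Y$ and $\rho_{Y\otimes Z}$.

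For the last one, note that $i_2=(i_1S\cdot\Delta)\Delta$. Let both sides act on the linear morphism $\mathrm{coev}_Y$. This gives
$$(1\otimes\rho_{Y^*})(\gamma_{H,Y}\otimes1)(1\otimes\mathrm{coev}_Y)=j_YS.$$
Substitute $\mathrm{coev}_Y=(t_Y\otimes1)\gamma_{Y^*,Y}\mathrm{coev}_{Y^*}$, which holds in any ribbon category, and use naturality of $\gamma$. $\square$

## 4. Equivalence between $\mathcal H^r$ and $\mathcal K$

In this chapter we define $\Phi$ by means of operations on arcs. We then construct its inverse from the functor $R$, and finally pass to 3-dimensional cobordisms.

### 4.1. The functor $\Phi$

To each elementary morphism $g$ we associate an operation $T\mapsto g\cdot T$ on the outgoing arcs of a Kirby tangle.

- $\gamma$ crosses the two ends of an arc over the two ends of the next arc.
- $\eta$ inserts a small trivial arc. $L$ inserts such an arc passing once through a new disk.
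- $m$ joins the right end of an arc to the left end of the next arc by a cap. $l$ joins the two ends of one arc.
- $\varepsilon$ deletes an arc.
- $\Delta$ replaces an arc by two parallel copies with nested ends. It then moves both ends of the inner copy to the right, over the right end of the outer copy.
- $v$ adds a positive full twist to the framing of an arc.
- $S$ crosses the left end of an arc over its right end, and adds a positive full twist to the framing. Thus it gives the two ends a half turn as a band.

The operations $\gamma$, $v$ and $S$ have evident inverses. All the operations respect the moves of $\mathcal K$, because an arc is never slid over and never canceled. They also commute with composition on the bottom.

Put $\Phi(H)=1$ and $\Phi(g)=g\cdot\mathrm{id}$. Then $\Phi(g)\circ T=g\cdot T$. This is the usual assignment of tangles to elementary morphisms [Ke03, Ha, BP], with the sign conventions fixed above.

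**Proposition 4.1.1.** *The assignment $\Phi$ defines a braided monoidal functor $\mathcal H^r\to\mathcal K$.*

*Proof.* We check that the operations satisfy the axioms. By Proposition 2.2.4 we may omit (r9).

*Hopf axioms.* Associativity and the axioms involving $\eta$ or $\varepsilon$ alone are clear. Both sides of coassociativity replace an arc by three parallel copies. Both sides of the bialgebra axiom replace two arcs by two parallel copies of their concatenation. In each case the inner copies pass over the outer ones near the top.

The operations $m(S\otimes1)\Delta$ and $m(1\otimes S)\Delta$ replace an arc by the boundary of a thin band along it. This retracts to a trivial arc. The crossing in $S$ becomes a negative kink, which the added twist cancels.

*Integrals.* Axioms (i4) and (i5) are isotopies, and (i3) is a cancellation. For (i1), slide the outer copy over the closed inner copy, and it becomes trivial.

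For (i2), let $x$ be the arc and $D$ the new disk through which it passes. Create a canceling pair $(K,D')$, where $K$ runs parallel to $x$, including through $D$, and closes up near the top. Slide $x$ over $K$, so that it becomes a trivial arc through $D'$. Now only $K$ meets $D$, and we cancel this pair.

*Ribbon axioms.* Axioms (r3–5) are clear. The tangle $w$ consists of two nested cups with $\gamma^2$ on their left ends, the inner ends being then moved to the right. In $\sigma=(1\otimes S)w$, the inner arc starts from its right end with an overpass of three crossings. Swing this overpass around the bottom of the diagram, and slide the remaining undercrossing along the outer cup. This shows that $\sigma$ is a clasp, that is, two trivial arcs with $\gamma^2$ inserted between the middle ends.

Hence $\mu$ inserts $\gamma^2$ between the right end of an arc and the left end of the next. Both sides of (r7) consist of two trivial arcs and a third arc which clasps the second and then the first.

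For (r8), call $a,b,b',a'$ the ends of a doubled arc in their nested order. The operation $\gamma^{-1}\Delta$ brings them to the order $b,b',a,a'$, with $b$ and $b'$ passing over $a$. Then $\mu$ changes the crossing of $b'$ with $a$.

The same tangle is obtained by inserting $\gamma^{-1}$ on $a,b$ and on $b',a'$, before moving the inner ends to the right as in $\Delta$. Sliding the second crossing along the doubled arc produces $\gamma^{-2}$. Together with $v^{-1}\otimes v^{-1}$, this is the double of a negative twist, as required. $\square$

### 4.2. The maps $J$ and $\Psi$

In this section all Kirby tangles have source $0$. We call such a tangle *open* if it has no closed curves. It may still have dotted disks.

**Lemma 4.2.1.** *Every open tangle is isotopic to one obtained from the empty tangle by operations other than $l$.*

*Proof.* We may ignore framings, since they can be corrected at the end by $v^{\pm1}$.

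Pull the disks and the minima of the arcs down, and pull the maxima up. The tangle then consists of three layers.

The bottom layer is a row of blocks, each being a single cup or a family of $k\ge0$ nested cups through one disk. Up to a braid on its ends, such a block is $\eta$, $\varepsilon L$ or an iterated coproduct of $L$. So we may take the bottom layer to be obtained by operations, with $N$ arcs say.

The middle layer is a braid on $2N$ strands. The top layer consists of caps and vertical strands.

A cap can be moved past other strands and turned over, at the cost of changing the braid. So we can arrange that the $2N$ points below the top layer appear in the order in which they are met along the arcs of the tangle. The top layer then consists of operations $m$, and the braid preserves the partition into pairs $\{2i-1,2i\}$.

Such a braid is a product of operations $\gamma^{\pm1}$, $S^{\pm1}$ and a pure braid. The pure braid group is generated by the standard full twists $A_{pq}$ of two strands. If $p$ and $q$ form a pair, then $A_{pq}$ is $S^2$. Otherwise, operations $S^{\pm1}$ and $\gamma^{\pm1}$ bring the two strands next to each other in front of the intervening ones, and conjugate $A_{pq}$ to $\mu$. Finally, $\mu$ is itself a composite of operations other than $l$. $\square$

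Let $T$ be an open tangle with $n$ arcs, and let $Y_1,\dots,Y_n$ be words. Denote by $T^{Y_1,\dots,Y_n}$ the oriented tangle in which the $i$-th arc is replaced by parallel strands, oriented so that its left end reads $Y_i$.

**Definition 4.2.2.** A morphism $f:\mathbf 1\to H^{\otimes n}$ of $\mathcal H^r$ *represents* $T$ if, for all words $Y_1,\dots,Y_n$,
$$R(T^{Y_1,\dots,Y_n})=(j_{Y_1}\otimes\dots\otimes j_{Y_n})f.$$

**Proposition 4.2.3.** *Every open tangle $T$ is represented by a unique morphism $J(T)$, which depends only on the isotopy class of $T$. For every elementary morphism $g\ne l$, applied to any of the arcs, one has $J(g\cdot T)=gJ(T)$.*

*Proof.* Uniqueness is Proposition 3.2.1, applied with all $Y_i=U$. Isotopy invariance then follows from Lemma 3.3.1.

If $f$ represents $T$, then $gf$ represents $g\cdot T$. For $g=\gamma^{\pm1}$ this is naturality of the braiding. For the other operations it is the corresponding equation of Lemma 3.3.2, or its inverse.

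The empty tangle is represented by the identity of $\mathbf 1$. Existence therefore follows from Lemma 4.2.1. $\square$

Now let $T$ be any tangle with source $0$. For each closed curve, choose a band running from it to the top face and ending between two pairs of ends, or to one side of them all. Take these bands disjoint from one another and from the rest of the curves and dotted circles.

Cutting the closed curves open along the bands gives an open tangle $T'$, which we call an *opening* of $T$. One recovers $T$ by applying $l$ to the new arcs. Let $\Psi(T)$ be the morphism obtained from $J(T')$ by applying $l$ to the corresponding factors.

**Lemma 4.2.4.** *The morphism $\Psi(T)$ does not depend on the opening.*

*Proof.* Moving the foot of a band along its curve is an isotopy of $T'$. Moving its top end past other pairs of ends, or twisting it, changes $T'$ by operations $\gamma^{\pm1}$ and $S^{\pm1}$. These do not affect $\Psi(T)$, by Proposition 4.2.3, naturality of $\gamma$ and (i5).

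By general position, it remains to replace a single band $b$ by a disjoint band $b'$ with nearby foot and nearby top end. Let $y$ be the arc of $T'$ produced by $b$. Form $W$ by adding to $T'$ an arc $x$, with ends immediately to the left of those of $y$, which descends along $b'$ and comes back up along $b$. Deleting $x$ gives $T'$, so
$$J(T')=(\varepsilon\otimes1)J(W),$$
where we show only the factors corresponding to $x$ and $y$.

Form $T''$ from $W$ by doubling $x$ and joining the two right ends of the doubled arc to the two ends of $y$. This is an opening of $T$ along a band which goes down $b'$, up $b$ and down $b$ again. The last two portions retract, so this band is isotopic to $b'$ up to twisting.

To evaluate $T''$ with the word $Y$ on the new arc, evaluate $W$ with $Y\otimes Y^*$ on $x$ and $Y$ on $y$, and then apply $1\otimes\mathrm{ev}_{Y\otimes Y^*}$. Since $j_Y$ is linear,
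$$(1\otimes\mathrm{ev}_{Y\otimes Y^*})(j_{Y\otimes Y^*}\otimes j_Y)=\rho_{Y\otimes Y^*}(1\otimes j_Y)=j_Y\,\mathrm{ad}.$$
Hence $J(T'')=\mathrm{ad}\,J(W)$. Since $l$ is linear by Proposition 2.3.1, we have $l\,\mathrm{ad}=\varepsilon\otimes l$. So $T'$ and $T''$ give the same value. $\square$

**Proposition 4.2.5.** *The map $\Psi$ is well defined on the morphisms of $\mathcal K$ with source $0$. It satisfies $\Psi(g\cdot T)=g\Psi(T)$ for every elementary morphism $g$.*

*Proof.* Isotopy invariance follows from Proposition 4.2.3 and Lemma 4.2.4.

Suppose that a component is slid over a closed curve $K$. Open all closed curves other than $K$, so that the sliding component is an arc $x$. Move the foot of the sliding band along $x$ to its right end, and use that band to open $K$ into an arc $y$ next to $x$.

The tangles before and after the slide are obtained from this opening by applying respectively $1\otimes l$ and $(m\otimes l)(1\otimes\Delta)$ to $x,y$, and then closing the remaining new arcs. These two morphisms are equal by (i1). So $\Psi$ is unchanged, by Proposition 4.2.3.

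Suppose next that $(K,D)$ is a canceling pair. Open $K$, shrink $D$ to a small meridian disk, and move it to the left end of the resulting arc. This opening is obtained by applying $m(L\otimes1)$ to an open tangle in which $D$ is absent. By (i2) and (i3), $lm(L\otimes1)=\varepsilon$. Since $\varepsilon$ deletes the arc, $\Psi$ is unchanged by the cancellation.

For $g\neq l$, the last assertion follows from Proposition 4.2.3, using an opening whose bands end to the right of all the arcs. For $g=l$ it holds because an opening of $T$ is also an opening of $l\cdot T$. $\square$

### 4.3. The equivalence theorem

**Theorem 4.3.1.** *The functor $\Phi:\mathcal H^r\to\mathcal K$ is an isomorphism of braided monoidal categories. Hence $\mathcal H^r$ is equivalent to $\mathcal{C}hb^{3+1}$. The same holds if (r9) is omitted from the definition of $\mathcal H^r$.*

*Proof.* The functor is bijective on objects. Since $H$ is self-dual and $\Phi$ is monoidal, it suffices to prove bijectivity on morphisms with source $\mathbf 1$.

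For $f:\mathbf 1\to H^{\otimes n}$, the tangle $\Phi(f)$ is obtained from the empty tangle by the operations occurring in an expression of $f$. Proposition 4.2.5 then gives $\Psi(\Phi(f))=f$. So $\Phi$ is injective.

Every tangle with source $0$ is obtained from an opening by operations $l$. By Lemma 4.2.1, the opening is obtained from the empty tangle by operations. So $\Phi$ is surjective.

The last assertion is Proposition 2.2.4. $\square$

Let $\widetilde{\mathcal{C}ob}{}^{2+1}$ be the quotient of $\mathcal K$ by *trading*, which replaces a dotted circle by a 0-framed curve. Let $\mathcal{C}ob^{2+1}$ be the further quotient in which an isolated unknot with framing $\pm1$ may be deleted. By [KL] and [Ke03], these are the categories of 2-framed and of ordinary 3-dimensional cobordisms between connected surfaces with one boundary circle.

**Corollary 4.3.2.** *The category $\widetilde{\mathcal{C}ob}{}^{2+1}$ is the quotient of $\mathcal H^r$ by the relation $(l\otimes1)\sigma=L$. The category $\mathcal{C}ob^{2+1}$ is the further quotient by the relation $lv\eta=1$.*

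*Proof.* Under $\Phi$, the first relation is the trading of the disk of $L$. Conversely, consider a trading at a disk $D$ of a tangle $T$. By duality we may assume that $T$ has source $0$. The proof of Lemma 4.2.1, applied to an opening, expresses $T$ as a sequence of operations applied to the tangle $L$ whose disk is $D$. The traded tangle is the same sequence applied to $(l\otimes1)\sigma$. So every trading follows from the first relation.

The second relation deletes an isolated unknot with framing $+1$. Two isolated unknots with framings $+1$ and $-1$ become a canceling pair after one slide and one trading. So an isolated unknot with framing $-1$ can be deleted as well. $\square$
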